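\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Well-posedness of the BO equation]{A short proof of sharp
well-posedness for the Benjamin--Ono equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53 primary, 37K10, 47B35 secondary}
\keywords{Benjamin--Ono equation, well-posedness, Lax pair, explicit formula}

\begin{abstract}
We give a short proof of the theorem of G\'erard, Kappeler, and Topalov
that the Benjamin--Ono equation is globally $C^0$-well-posed on
$H^{-s}(\T,\R)$ for $0\le s<1/2$ and has an integral which controls the
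$H^{-s}$-norm. The proof involves smooth solutions only. It rests on two
estimates for the unitary operator behind G\'erard's explicit formula, and
it yields an explicit modulus of continuity for the flow map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
\partial_t u=\partial_x\big(|D|u-u^2\big),\qquad
x\in\T:=\R/2\pi\Z,\quad t\in\R ,
\end{equation}
a model for long internal waves \cite{Benj,Ono}. The unknown $u$ is real
valued and $|D|$ is the Fourier multiplier with symbol $|n|$, so that
$\partial_x|D|=H\partial_x^2$ with $H$ the Hilbert transform.

Write $H^\sigma_r:=H^\sigma(\T,\R)$, and give $C(\R,H^\sigma_r)$ the
topology of uniform convergence on compact intervals. The classical theory
of Abdelouhab, Bona, Felland, and Saut \cite{ABFS} provides the following
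for every $\sigma>3/2$.
\begin{itemize}
\item[(S1)] Each $u_0\in H^\sigma_r$ is the initial value of exactly one
solution $\mathcal S(\cdot,u_0)$ of \eqref{BO} in
$C(\R,H^\sigma_r)\cap C^1(\R,H^{\sigma-2}_r)$.
\item[(S2)] The map $\mathcal S:H^\sigma_r\to C(\R,H^\sigma_r)$ is
continuous.
\end{itemize}
These solutions conserve the mean $\widehat u(0)$. Molinet \cite{Mol}
extended $\mathcal S$ to $H^0_r$. Below that regularity $u^2$ is undefined,
and we use the notions of \cite{GKT}.

\begin{definition}\label{def}
Let $s\ge0$ and $u_0\in H^{-s}_r$. A curve $\gamma\in C(\R,H^{-s}_r)$ with
$\gamma(0)=u_0$ is a global solution of \eqref{BO} if
$\mathcal S(\cdot,u_0^{(k)})\to\gamma$ in $C(\R,H^{-s}_r)$ whenever
$u_0^{(k)}\in H^\sigma_r$, $\sigma>3/2$, and $u_0^{(k)}\to u_0$ in
$H^{-s}_r$. We then write $\gamma=\mathcal S(\cdot,u_0)$. The equation is
globally $C^0$-well-posed on $H^{-s}_r$ if such a solution exists for every
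$u_0$ and $\mathcal S:H^{-s}_r\to C(\R,H^{-s}_r)$ is continuous.
\end{definition}

We give a new proof of the main theorem of G\'erard, Kappeler, and Topalov
\cite[Theorem 1]{GKT}.

\begin{theorem}\label{main}
For any $0\le s<1/2$ the following holds.\\
$(i)$ Equation \eqref{BO} is globally $C^0$-well-posed on $H^{-s}_r$.\\
$(ii)$ For all $c,t\in\R$, the affine space
$\{u\in H^{-s}_r:\widehat u(0)=c\}$ is invariant under
$\mathcal S(t,\cdot)$.\\
$(iii)$ Equation \eqref{BO} has an integral $I_s:H^{-s}_r\to\R_{\ge0}$,
Lipschitz on bounded sets, with $\|u\|_{-s}\le I_s(u)$ for all $u$. In
particular,
$$
\sup_{t\in\R}\|\mathcal S(t,u_0)\|_{-s}\le I_s(u_0),\qquad
\forall u_0\in H^{-s}_r .
$$
\end{theorem}

The proof is quantitative. Let $\Pi_{\ge N}$ be the projector onto the
Fourier modes $n\ge N$.

\begin{theorem}\label{modulus}
For any $0\le s<1/2$ and $M>0$ there is $C>0$ with the following property.
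If $u_0,v_0\in H^{-s}_r$ have norm at most $M$ and
$\delta:=\|u_0-v_0\|_{-s}$, then for all $t\in\R$ and all integers $N\ge1$,
\begin{equation}\label{key}
\|\mathcal S(t,u_0)-\mathcal S(t,v_0)\|_{-s}\le
C\big(\delta+\|\Pi_{\ge N}u_0\|_{-s}+N(|t|\delta)^{1/8}\big).
\end{equation}
\end{theorem}

\begin{remark}
The range of $s$ is optimal \cite{AH,GKT2}. The other results of
\cite{GKT}, namely the extension of the Birkhoff map, almost periodicity,
and orbital stability, are neither used nor reproved here.
\end{remark}

We know of two earlier approaches to Theorem \ref{main}. Let us compare them
with the present one.
\begin{itemize}
\item[1.] In \cite{GKT,GKT2}, the Birkhoff map of G\'erard and Kappeler
\cite{GK} is extended to a homeomorphism on the mean zero subspace of
$H^{-s}_r$. This takes the direct and inverse spectral theory of the Lax
operator, for potentials which are distributions.
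\item[2.] Killip, Laurens, and Vi\c san \cite{KLV} use commuting flows. Their
argument, which also covers the line, requires regularized Hamiltonian
flows, a gauge transformation, and equicontinuity of orbits.
\item[3.] We need none of these tools. The Lax operator is never defined for
a rough potential, and there is no weak limit or compactness argument. Besides
(S1) and (S2), which enter the statement of the theorem, we only use the
spectral theorem and Heinz's inequality \eqref{heinz}. Even the Lax equation
and the explicit formula are proved below.
\end{itemize}

\smallskip\noindent
{\em Outline of proofs.} Let $\Pi:=\Pi_{\ge0}$. A smooth solution can be
written as $\Pi u(t)=U_{u_0}(t)\Pi u_0$, where $U_{u_0}(t)$ is a unitary
operator which intertwines the Lax operators of $u_0$ and $u(t)$
(Section \ref{part1}). The Lax operator defines norms equivalent to those of
$H^{1/2}$ and $H^{-s}$ (Section \ref{lax}), so $U_{u_0}(t)$ is bounded for
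both. As an operator from $H^{1/2}$ to $L^2$, it is H\"older continuous with
respect to $u_0\in H^{-s}_r$ (Section \ref{part2}). Since the operator is
\emph{linear}, we may apply these bounds separately to the high and the low
frequencies of $\Pi u_0$. This gives \eqref{key}, and Theorem \ref{main}
follows by density (Section \ref{proofs}).

\smallskip\noindent
{\em Related work.} The Lax pair goes back to Nakamura \cite{Nak} and to Bock
and Kruskal \cite{BK}. The version $(L_u,P_u)$ used here appears in
\cite[Appendix A]{GK}, and the usefulness of the identity $P_u1=0$ is stressed
in \cite{KLV}. Proposition \ref{propagator} is G\'erard's explicit formula
\cite{G} in operator form; see G\'erard and Lenzmann \cite{GL} and G\'erard
and Pushnitski \cite{GP2} for this point of view. It is noted in \cite{G}
that the formula makes sense on $H^{-s}_r$, the flow being supplied by
\cite{GKT2}. The idea of extending a flow by means of an explicit formula has
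been carried out for the cubic Szeg\H o equation \cite{GP1}, for
Calogero--Moser type equations \cite{Bad,KLV2}, and for half-wave maps
\cite{GL}. Alama Bronsard, Chen, and Dolbeault \cite{ABCD} compare the
exponentials of two Lax operators along the iteration in the explicit formula,
to get convergence rates for numerical schemes in $H^\sigma$, $\sigma>1$.
Convergence in $L^2$, without a rate, is proved in \cite{ABL}.
Lemma \ref{toeplitz} is a Hilbert--Schmidt bound of the type used by Talbut
\cite{Tal}, following \cite{KVZ}. The quantity $E(u)$ below, and the way it
controls $\|u\|_{-s}$, come from \cite[Section 4]{GKT}. The contribution of the
present paper is the pair of operator bounds in Proposition \ref{estimates},
and the observation that they suffice.

\smallskip\noindent
{\em Notation.} We set $e_n:=e^{inx}$,
$\la f|g\ra:=\frac1{2\pi}\int_0^{2\pi}f\overline g\,dx$,
$\widehat f(n):=\la f|e_n\ra$, and
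$$
\|f\|_\sigma^2:=\sum_{n\in\Z}(1+|n|)^{2\sigma}|\widehat f(n)|^2,\qquad
\|f\|:=\|f\|_0 .
$$
(For an equivalent norm, such as the one in \cite{GKT}, multiply $I_s$ by a
constant.) If $u$ is real, then $\|u\|_{-s}\le\sqrt2\,\|\Pi u\|_{-s}$. The
spaces $H_+$, $H^\sigma_+$, $C^\infty_+$ are the images under $\Pi$ of $L^2$,
$H^\sigma$, $C^\infty$, and $C^\infty_r:=C^\infty(\T,\R)$. On $H_+$ we use
$D:=-i\partial_x$, the Toeplitz operators $T_bf:=\Pi(bf)$, and the shift
$Sf:=e^{ix}f$, which is an isometry. Inequalities between operators refer to
their quadratic forms on $H^1_+$.

From now on $0\le s<1/2$ and $M>0$ are fixed, and
$$
\mathcal B_M:=\{u\in C^\infty_r:\|u\|_{-s}\le M\}.
$$
The constants $C$, and those implicit in $\lesssim$ and $\simeq$, depend only
on $s$ and $M$.

\section{The Lax operator}\label{lax}

For $u\in C^\infty_r$, the Lax operator $L_u:=D-T_u$ is a bounded symmetric
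perturbation of $D$. It is therefore self-adjoint on $H_+$ with domain
$H^1_+$, and has a lowest eigenvalue $\lambda(u)$. With
$c_s:=(2/(1-2s))^{1/2}>1$, define
\begin{gather*}
A_u:=L_u-\lambda(u)+1\ge1,\qquad E(u):=\|A_u^{-s}\Pi u\|,\\
I_s(u):=1+|\lambda(u)|+2c_sE(u)^2 .
\end{gather*}
The goal of this section is the following result.

\begin{proposition}\label{static}
For any $u,v\in\mathcal B_M$ and $f\in C^\infty_+$ the following holds.\\
$(i)$ $\la A_uf|f\ra\simeq\|f\|_{1/2}^2$ and
$\|A_u^{-s}f\|\simeq\|f\|_{-s}$.\\
$(ii)$ $\|u\|_{-s}\le I_s(u)\lesssim1$.\\
$(iii)$ $|I_s(u)-I_s(v)|\lesssim\|u-v\|_{-s}$.
\end{proposition}

We use Heinz's inequality \cite{Heinz} in the following form. If $A,B\ge1$
are self-adjoint with domain $H^1_+$ and $A\le aB$ for some $a>0$, then, as
$0\le2s\le1$,
\begin{equation}\label{heinz}
\|B^{-s}f\|\le a^s\|A^{-s}f\|,\qquad\forall f\in H_+ .
\end{equation}
We also need one estimate for Toeplitz operators.

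\begin{lemma}\label{toeplitz}
For any $u\in C^\infty_r$, $\kappa\ge1$, and $f,g\in H^1_+$,
$$
|\la T_uf|g\ra|\le c_s\,\kappa^{s-1/2}\|u\|_{-s}\,
\|(D+\kappa)^{1/2}f\|\,\|(D+\kappa)^{1/2}g\| .
$$
\end{lemma}

\begin{proof}
One has $\la T_uf|g\ra=\sum_{j,k\ge0}\widehat u(j-k)\widehat f(k)
\overline{\widehat g(j)}$. By the Cauchy--Schwarz inequality it suffices to
bound
$$
\sum_{j,k\ge0}\frac{|\widehat u(j-k)|^2}{(j+\kappa)(k+\kappa)}
=\sum_{n\in\Z}|\widehat u(n)|^2\sum_{m\ge0}
\frac1{(m+\kappa)(m+\kappa+|n|)}
$$
by $c_s^2\kappa^{2s-1}\|u\|_{-s}^2$. This follows from
$m+\kappa+|n|\ge(1+|n|)^{2s}(m+\kappa)^{1-2s}$ and
$\sum_{m\ge0}(m+\kappa)^{2s-2}\le c_s^2\kappa^{2s-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
$(i)$ Choose $\kappa\ge1$ with $c_s\kappa^{s-1/2}M\le1/2$. By
Lemma \ref{toeplitz}, $L_u+\kappa\ge\frac12(D+\kappa)$. Hence
$-\kappa\le\lambda(u)\le\la L_u1|1\ra\le M$ and
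$$
D+1\le2(L_u+\kappa)\le2(M+\kappa)A_u .
$$
In the other direction, Lemma \ref{toeplitz} with $\kappa=1$ gives
\begin{equation}\label{upper}
A_u\le a(D+1),\qquad a:=1+|\lambda(u)|+c_s\|u\|_{-s}\lesssim1 .
\end{equation}
This proves the first equivalence. The second follows from it by
\eqref{heinz}.

$(ii)$ By $(i)$ and its proof, $E(u)\lesssim1$ and $|\lambda(u)|\lesssim1$, so
$I_s(u)\lesssim1$. By \eqref{upper}, \eqref{heinz}, and $a^s\le a^{1/2}$,
$$
\|u\|_{-s}\le\sqrt{2a}\,E(u)\le\frac a{2c_s}+c_sE(u)^2
\le\frac12\|u\|_{-s}+\frac12I_s(u).
$$

$(iii)$ Let $\delta:=\|u-v\|_{-s}$. By Lemma \ref{toeplitz} and $(i)$,
$L_v\le L_u+C\delta A_u$. Testing this on a lowest eigenfunction of $L_u$
gives $\lambda(v)\le\lambda(u)+C\delta$. By symmetry,
$|\lambda(u)-\lambda(v)|\le C\delta$, and so $A_v\le(1+2C\delta)A_u$. Now
\eqref{heinz} and $(i)$ yield
$$
E(u)\le(1+2C\delta)^s\|A_v^{-s}\Pi u\|\le E(v)+C'\delta .
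$$
Exchanging $u$ and $v$, we get $|E(u)-E(v)|\lesssim\delta$. Since $E$ is
bounded on $\mathcal B_M$, the claim follows.
\end{proof}

\section{The propagator. Part 1}\label{part1}

This section contains the algebraic part of the proof. For
$u_0\in C^\infty_r$ we write $u(t):=\mathcal S(t,u_0)$. By (S1),
$u\in C^1(\R,H^m_r)$ for every $m$.

\begin{proposition}\label{propagator}
For any $u_0\in C^\infty_r$ there are unitary operators
$U(t)\equiv U_{u_0}(t)$ on $H_+$, $t\in\R$, which map $C^\infty_+$ onto itself
and have the following properties.\\
$(i)$ $L_{u(t)}=U(t)L_{u_0}U(t)^*$.\\
$(ii)$ $U(t)1=1$ and $U(t)\Pi u_0=\Pi u(t)$.\\
$(iii)$ $U(t)^*S=S\,e^{-it(2L_{u_0}+1)}\,U(t)^*$.
\end{proposition}

For $u\in C^\infty_r$, introduce the skew-symmetric operators on $C^\infty_+$
$$
B_u:=i\big(T_{|D|u}-T_u^2\big),\qquad
P_u:=B_u+iL_u^2=i\big(D^2-DT_u-T_uD+T_{|D|u}\big).
$$

\begin{lemma}\label{algebra}
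Let $u\in C^\infty_r$ and $F:=\partial_x(|D|u-u^2)$. Then on $C^\infty_+$,
$$
P_u1=0,\qquad P_uS=S\big(P_u+i(2L_u+1)\big),\qquad [P_u,L_u]=-T_F .
$$
\end{lemma}

\begin{proof}
We drop the index $u$. Since $j+k-|j-k|=2\min(j,k)$, the matrices of $L$ and
$P$ are given, for $j,k\ge0$, by
\begin{align*}
\la Le_k|e_j\ra&=k\delta_{jk}-\widehat u(j-k),\\
\la Pe_k|e_j\ra&=i\big(k^2\delta_{jk}-2\min(j,k)\,\widehat u(j-k)\big).
\end{align*}
Row $0$ and column $0$ of $P$ vanish. Replacing $(j,k)$ by $(j+1,k+1)$ turns
the matrix of $P$ into that of $Q:=P+i(2L+1)$. This proves $P1=0$ and
$PS=SQ$, and by taking adjoints $S^*P=QS^*$. The same replacement shows that
$S^*LS=L+1$. Therefore
$$
S^*[P,L]S=QS^*LS-S^*LSQ=[Q,L+1]=[P,L].
$$
So the matrix of the symmetric operator $[P,L]+T_F$ is constant along
diagonals, and it suffices to show that its column $0$ vanishes. This column
is $\Pi F-P\Pi u$, because $L1=-\Pi u$ and $P1=0$. Fix $j\ge0$ and put
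$m(k):=\min(j,\max(k,0))$. Then $m(k)+m(j-k)=j$ for all $k\in\Z$, and
symmetrizing under $k\mapsto j-k$ gives
\begin{align*}
\la P\Pi u|e_j\ra
&=ij^2\widehat u(j)-2i\sum_{k\in\Z}m(k)\,\widehat u(j-k)\,\widehat u(k)\\
&=ij^2\widehat u(j)-ij\,\widehat{u^2}(j)=\widehat F(j).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{propagator}]
By \eqref{BO} and Lemma \ref{algebra},
$$
\partial_tL_{u(t)}=[P_{u(t)},L_{u(t)}]=[B_{u(t)},L_{u(t)}].
$$
For every integer $m\ge0$, the operator $B_{u(t)}$ is bounded on $H^m_+$ and
norm continuous in $t$. Hence the linear ODE $V'=B_{u(t)}V$,
$V(0)=\mathrm{Id}$, defines isomorphisms $V(t)$ of each $H^m_+$, which are
unitary on $H_+$. The derivative of $V(t)^{-1}L_{u(t)}V(t)$ vanishes, so
$L_{u(t)}=V(t)L_{u_0}V(t)^*$. Set
$$
U(t):=V(t)\,e^{itL_{u_0}^2}.
$$
Then $(i)$ holds. The domain of $L_{u_0}^m$ is $H^m_+$, so the groups
$e^{itL_{u_0}}$ and $e^{itL_{u_0}^2}$ preserve $C^\infty_+$ and are
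differentiable on it. Thus $U(t)C^\infty_+=C^\infty_+$, and for
$f\in C^\infty_+$ the curve $y(t)=U(t)f$ solves
\begin{equation}\label{linear}
y'=(B_{u(t)}+iL_{u(t)}^2)y=P_{u(t)}y .
\end{equation}
As $P_{u(t)}$ is skew-symmetric, \eqref{linear} preserves the $L^2$-norm. So
every solution $y\in C^1(\R,C^\infty_+)$ of \eqref{linear} is equal to
$U(t)y(0)$.

The constant $1$ is such a solution, whence $U(t)1=1$. By $(i)$,
$$
U(t)\Pi u_0=-U(t)L_{u_0}1=-L_{u(t)}1=\Pi u(t),
$$
which proves $(ii)$. Finally, let $f\in C^\infty_+$ and
$z(t):=U(t)e^{it(2L_{u_0}+1)}f$. By $(i)$,
$z'=\big(P_{u(t)}+i(2L_{u(t)}+1)\big)z$, so $Sz$ solves \eqref{linear} by
Lemma \ref{algebra}. Hence $SU(t)e^{it(2L_{u_0}+1)}=U(t)S$, which is
equivalent to $(iii)$.
\end{proof}

\section{The propagator. Part 2}\label{part2}

We now estimate $U_{u_0}(t)$ in terms of the $H^{-s}$-norm of the data alone.

\begin{proposition}\label{estimates}
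For any $u_0,v_0\in\mathcal B_M$, $t\in\R$, and $f\in C^\infty_+$ the
following holds.\\
$(i)$ $I_s(u(t))=I_s(u_0)$, and
$$
\|U_{u_0}(t)f\|_{1/2}\simeq\|f\|_{1/2},\qquad
\|U_{u_0}(t)f\|_{-s}\simeq\|f\|_{-s}.
$$
$(ii)$ With $\e:=|t|\,\|u_0-v_0\|_{-s}$,
$$
\|U_{u_0}(t)f-U_{v_0}(t)f\|\lesssim\e^{1/8}\|f\|_{1/2}.
$$
\end{proposition}

\begin{proof}
$(i)$ Write $U:=U_{u_0}(t)$. By Proposition \ref{propagator}$(i)$,
$\lambda(u(t))=\lambda(u_0)$ and $A_{u(t)}=UA_{u_0}U^*$. Hence
\begin{equation}\label{isometry}
\la A_{u(t)}Uf|Uf\ra=\la A_{u_0}f|f\ra,\qquad
\|A_{u(t)}^{-s}Uf\|=\|A_{u_0}^{-s}f\| .
\end{equation}
The choice $f=\Pi u_0$ shows that $E$, and therefore $I_s$, is conserved. The
inequality $\|u\|_{-s}\le I_s(u)$ of Proposition \ref{static}$(ii)$ holds for
every $u\in C^\infty_r$, since $I_s$ does not depend on $M$. Thus
$\|u(t)\|_{-s}\le I_s(u_0)\le M'$, where $M'$ depends only on $s$ and $M$. We
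may then apply Proposition \ref{static}$(i)$, with $M'$ in place of $M$, to
both sides of the identities \eqref{isometry}.

$(ii)$ For $k\ge0$, consider the unit vectors
$$
p_k:=U_{u_0}(t)^*e_k,\qquad q_k:=U_{v_0}(t)^*e_k .
$$
They belong to $C^\infty_+$, and $p_0=q_0=1$. By $(i)$,
$\|p_k\|_{1/2}^2+\|q_k\|_{1/2}^2\lesssim k+1$. Fix $k$ and put
$$
\varphi(\tau):=e^{-i\tau(2L_{u_0}+1)}p_k,\qquad
\psi(\tau):=e^{-i\tau(2L_{v_0}+1)}q_k .
$$
The quantities $\la A_{u_0}\varphi|\varphi\ra$ and $\la A_{v_0}\psi|\psi\ra$
are independent of $\tau$. By Proposition \ref{static}$(i)$ it follows that
$\|\varphi(\tau)\|_{1/2}^2+\|\psi(\tau)\|_{1/2}^2\lesssim k+1$, and
Lemma \ref{toeplitz} gives
$$
\Big|\frac d{d\tau}\la\varphi|\psi\ra\Big|
=2\,|\la T_{u_0-v_0}\varphi|\psi\ra|\lesssim(k+1)\|u_0-v_0\|_{-s}.
$$
By Proposition \ref{propagator}$(iii)$, $p_{k+1}=S\varphi(t)$ and
$q_{k+1}=S\psi(t)$. Since $S$ is an isometry,
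$|\la p_{k+1}|q_{k+1}\ra-\la p_k|q_k\ra|\lesssim(k+1)\e$. Summing these
bounds, we obtain
$$
\|p_k-q_k\|^2=2\,\mathrm{Re}\big(1-\la p_k|q_k\ra\big)\lesssim k^2\e .
$$
Now let $h:=U_{u_0}(t)f-U_{v_0}(t)f$. Then $\widehat h(k)=\la f|p_k-q_k\ra$,
and $\|h\|_{1/2}\lesssim\|f\|_{1/2}$ by $(i)$. For every real $K>0$ we
therefore have
$$
\|h\|^2\le\sum_{0\le k\le K}|\widehat h(k)|^2+K^{-1}\|h\|_{1/2}^2
\lesssim\big(K^3\e+K^{-1}\big)\|f\|_{1/2}^2 .
$$
Take $K=\e^{-1/4}$, or let $K\to\infty$ if $\e=0$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{modulus} for smooth data]
Let $u_0,v_0\in\mathcal B_M$, and write $U:=U_{u_0}(t)$, $W:=U_{v_0}(t)$, and
$g:=\Pi u_0-\Pi_{\ge N}u_0$. Then $\|g\|_{1/2}\le N^{1/2+s}M\le NM$. By
Proposition \ref{propagator}$(ii)$,
$$
\Pi\big(\mathcal S(t,u_0)-\mathcal S(t,v_0)\big)
=W\Pi(u_0-v_0)+(U-W)\Pi_{\ge N}u_0+(U-W)g .
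$$
Estimate the first two terms in $H^{-s}$ by
Proposition \ref{estimates}$(i)$, and the third by
Proposition \ref{estimates}$(ii)$. Since the solutions are real valued, this
gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{modulus}]
Let $u_0\in H^{-s}_r$, and let $u_0^{(k)}\in C^\infty_r$ converge to $u_0$ in
$H^{-s}_r$. Choose $M$ so that this sequence lies in $\mathcal B_M$. By
\eqref{key}, for any $T>0$ and $N\ge1$,
$$
\limsup_{k,l\to\infty}\ \sup_{|t|\le T}
\|\mathcal S(t,u_0^{(k)})-\mathcal S(t,u_0^{(l)})\|_{-s}
\lesssim\|\Pi_{\ge N}u_0\|_{-s}.
$$
The right side tends to $0$ as $N\to\infty$. So $\mathcal S(\cdot,u_0^{(k)})$
converges in $C(\R,H^{-s}_r)$ to a curve with initial value $u_0$.
Interlacing two sequences shows that the limit depends only on $u_0$. By (S2),
it is the classical solution when $u_0\in H^\sigma_r$ with $\sigma>3/2$. We may
therefore denote it by $\mathcal S(\cdot,u_0)$.

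Approximating $u_0$ and $v_0$ by their Fourier partial sums, which do not
increase the norm, we extend \eqref{key} to all data of norm at most $M$.
Letting first $\delta\to0$ and then $N\to\infty$ in \eqref{key}, we see that
$\mathcal S:H^{-s}_r\to C(\R,H^{-s}_r)$ is continuous at every $u_0$. Being a
continuous extension of the classical solution map, $\mathcal S$ meets all the
requirements of Definition \ref{def}. This proves Theorem \ref{modulus} and
Theorem \ref{main}$(i)$.

By Proposition \ref{static}$(iii)$, $I_s$ extends from $C^\infty_r$ to a
function on $H^{-s}_r$ which is Lipschitz on bounded sets. For smooth data,
the mean and $I_s$ are conserved and $\|u\|_{-s}\le I_s(u)$
(Propositions \ref{static}$(ii)$ and \ref{estimates}$(i)$). These three facts
pass to the limit, which proves Theorem \ref{main}$(ii)$ and $(iii)$.
\end{proof}

\end{document}
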